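\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ImH}{\operatorname{Im}\mathbb{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Polar actions on quaternionic and Cayley hyperbolic spaces]{Polar actions on the quaternionic hyperbolic spaces and the Cayley hyperbolic plane}
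\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all polar actions on the quaternionic hyperbolic spaces $\HH H^n$ and on the Cayley hyperbolic plane $\OO H^2$, and we decide which of them are orbit equivalent. This completes the classification of polar actions on Riemannian symmetric spaces of noncompact type and rank one.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a connected closed group of isometries of a complete Riemannian manifold $M$. The action of $H$ is polar if some connected complete submanifold of $M$, called a section, meets every orbit and is perpendicular to the orbits wherever it meets them. Two actions are orbit equivalent if an isometry of $M$ carries the orbits of one onto the orbits of the other.

Polar actions on the compact symmetric spaces of rank one are known from \cite{Da85}, \cite{PT99} and \cite{GK16}. On the noncompact side, Wu \cite{Wu92} settled the real hyperbolic spaces, Berndt and D\'iaz-Ramos \cite{BD13} the complex hyperbolic plane, and D\'iaz-Ramos, Dom\'inguez-V\'azquez and Kollross \cite{DDK17} all complex hyperbolic spaces. For $\HH H^n$ and $\OO H^2$ there are classifications under additional hypotheses: for cohomogeneity one \cite{BB01,BT07,DDR21}, for actions with a fixed point \cite{DK11}, for reductive algebraic groups \cite{Ko11}, for actions on $\OO H^2$ with an invariant totally geodesic subspace \cite{Ko18}, and most recently for actions without singular orbits \cite{DL26}. In this paper we classify polar actions on these spaces with no additional hypothesis. Spaces of higher rank are not considered.

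Let $M=G/K$ be $\HH H^n$, $n\geq2$, or $\OO H^2$. Here $G$ is the isometry group, which is $Sp(1,n)/\{\pm1\}$ or $F_4^{-20}$, and $K$ is the isotropy group at a point $o$. Let $\g g=\g k\oplus\g p$ be the Cartan decomposition and $\theta$ the Cartan involution. A line $\g a\subset\g p$ gives the root space decomposition $\g g=\g g_{-2\alpha}\oplus\g g_{-\alpha}\oplus\g g_0\oplus\g g_\alpha\oplus\g g_{2\alpha}$, with $\g g_0=\g k_0\oplus\g a$. The centralizer $K_0$ of $\g a$ in $K$ acts on $\g g_\alpha$ as $Sp(1)Sp(n-1)$ on $\HH^{n-1}$, or as $Spin(7)$ on $\R^8$. If $\g b\in\{0,\g a\}$ and $Q\subset K_0$ is a compact connected subgroup preserving a real subspace $V\subset\g g_\alpha$, we denote by $H(\g b,V,Q)$ the connected closed subgroup of $G$ with Lie algebra
\[
\g q\oplus\g b\oplus(\g g_\alpha\ominus V)\oplus\g g_{2\alpha},
\]
where $\ominus$ denotes the orthogonal complement.

We now describe the subspaces that occur in the quaternionic case. The group $Sp(1)Sp(m)$ acts on $\HH^m$ by $v\mapsto Avq^{-1}$. Put $J_qv=v\bar q$ for $q\in\HH$. For a real subspace $V\subset\HH^m$ and $x\in\ImH$, let $P_x\in\g{so}(V)$ be $J_x$ followed by the orthogonal projection onto $V$. The linear map $P\colon\ImH\to\g{so}(V)$ determines $V$ up to $Sp(m)$, see Lemma~\ref{L:gram}. A \emph{block} consists of a Euclidean space $V$, a connected group $L\subset SO(V)$ and a linear map $P$ of one of the four types below. In types $\mathsf R$, $\mathsf C$ and $\mathsf S$, the pair $(L,V)$ is the isotropy representation of a symmetric space $X$. Each block has a \emph{weight} $\mu$, which will be the quaternionic dimension of its span $\HH V$, and a \emph{label}.

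\begin{enumerate}
\item[($\mathsf R$)] $X$ is $\R H^k$, $k\geq1$, or is irreducible of noncompact type and rank at least two, and $P=0$. The weight is $\dim V$ and the label is $\mathsf R(X)$.

\item[($\mathsf C$)] $X$ is irreducible Hermitian of noncompact type with complex structure $I$, and $P_x=\langle x,\lambda\rangle I$, where $\lambda\in\ImH$ and $0<|\lambda|\leq1$. The weight is $\dim V$ if $|\lambda|<1$ and $\frac12\dim V$ if $|\lambda|=1$. The label is $\mathsf C(X,\pm\lambda)$.

\item[($\mathsf H$)] $V=\HH^k$, $L=Sp(k)$ and $P_x=J_{\Lambda x}$, where $\Lambda$ is an endomorphism of $\ImH$ of rank at least two. Let $\lambda_1,\lambda_2,\lambda_3$ be its singular values, with signs chosen so that their product is $\det\Lambda$. We require that the four numbers $1\pm\lambda_1\pm\lambda_2\pm\lambda_3$ with an even number of minus signs are nonnegative. The weight is $k$ times the number of them that are positive. The label is $\mathsf H(k,\Lambda^\top\Lambda,\det\Lambda)$.

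\item[($\mathsf S$)] $P=t\rho$, where $\rho$ is an isomorphism of $\ImH=\g{sp}(1)$ onto an ideal of $\g l$ whose irreducible summands in $V\otimes\C$ have dimension $d+1$. The possibilities are
\[
\begin{array}{ll}
d=1:& X\text{ noncompact quaternionic K\"ahler of rank at least two},\\
d=2:& X=SO^0(3,k)/SO(3)SO(k),\ k\geq1,\\
d=3:& X=G_2^2/SO(4),\\
d=4:& X=SL(3,\R)/SO(3).
\end{array}
\]
We require $-\frac1{d+2}\leq t\leq\frac1d$ and $t\neq0$. The weight is $\frac{d}{2d+2}\dim V$ if $t=\frac1d$, it is $\frac{d+2}{2d+2}\dim V$ if $t=-\frac1{d+2}$, and it is $\dim V$ otherwise. The label is $\mathsf S(X,d,t)$.
\end{enumerate}

A finite, possibly empty, list of blocks $(V_i,L_i,P_i)$ is \emph{admissible} if it has no block of type $\mathsf S$, or if it has exactly one and every other block is of type $\mathsf R$ or of type $\mathsf H$ with $\Lambda^\top\Lambda$ scalar. If its total weight is at most $m$, the blocks can be placed in $\HH^m$ with mutually orthogonal quaternionic spans. The \emph{pair $(V,Q)$ of the list} consists of $V=\bigoplus V_i$ and the identity component $Q$ of the group of elements of $Sp(1)Sp(m)$ that preserve every orbit of $\prod L_i$ in $V$. A rotation $\sigma\in SO(\ImH)$ acts on labels by $\lambda\mapsto\sigma\lambda$ and $\Lambda\mapsto\Lambda\sigma^{-1}$.

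Finally, $Q_m$ denotes a subgroup of $Sp(m)$ of one of the forms
\[
Sp(n_1)\times\dots\times Sp(n_r)\qquad\text{or}\qquad L'\times Sp(n_1)\times\dots\times Sp(n_r).
\]
In the first case $\sum n_i=m$. In the second case $L'Sp(1)$ is the isotropy group of a noncompact quaternionic K\"ahler symmetric space $X$ of rank at least two and quaternionic dimension $m-\sum n_i$. We allow $r=0$.

\begin{maintheorem}
The following groups act polarly, with totally real sections.
\begin{enumerate}[{\rm(i)}]
\item On $\HH H^n$, $n\geq2$:
\begin{enumerate}[{\rm(a)}]
\item $H(\g b,V,Q)$, where $(V,Q)$ is the pair of an admissible list of total weight at most $n-1$ and $(\g b,V)\neq(\g a,0)$; the cohomogeneity is $1-\dim\g b$ plus the sum of the cohomogeneities of the blocks;
\item $Sp(1)\times Q_n$; there is a fixed point;
\item $Spin(1,3)\times Q_{n-1}\subset Sp(1,1)\times Sp(n-1)$; one orbit is a totally geodesic hypersurface of $\HH H^1$;
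\item $U(1,k)\times Sp(n_1)\times\dots\times Sp(n_r)$, where $k\geq1$ and $k+\sum n_i=n$; one orbit is a totally geodesic $\C H^k$;
\item $SO^0(1,k)\cdot Sp(1)\times Sp(n_1)\times\dots\times Sp(n_r)$, where $k\geq1$ and $k+\sum n_i=n$; one orbit is a totally real, totally geodesic $\R H^k$.
\end{enumerate}
\item On $\OO H^2$:
\begin{enumerate}[{\rm(a)}]
\item $H(\g b,V,Q)$, where $\dim V\neq5$, $(\g b,V)\neq(\g a,0)$, and $Q$ is the identity component of the normalizer of $V$ in $Spin(7)$;
\item $Spin(9)$, $Spin(8)$, $Spin(7)\cdot SO(2)$ and $Spin(6)\cdot Spin(3)$; there is a fixed point;
\item $G_2\cdot SO^0(1,2)$, $SU(3)\cdot SU(1,2)$, $Sp(1)\cdot Sp(1,2)$, and $Spin(1,k)\cdot Spin(8-k)$ for $k\in\{1,2,5,6,7\}$; one orbit is a totally geodesic $\R H^2$, $\C H^2$, $\HH H^2$, or $k$-dimensional subspace of $\OO H^1$, respectively.
\end{enumerate}
\end{enumerate}
Conversely, a polar action on one of these spaces that is neither trivial nor transitive is orbit equivalent to an action in this list.

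Two actions in the list are orbit equivalent if and only if they belong to the same item and have the same data. In \textup{(i)(a)} the data are $\g b$ and the unordered list of labels, up to a simultaneous rotation. In \textup{(i)(b)--(e)} they are $k$, $X$ and the unordered list of the $n_i$. In \textup{(ii)(a)} they are $\g b$ and the $Spin(7)$-conjugacy class of $V$. The groups in \textup{(ii)(b)} and \textup{(ii)(c)} are pairwise inequivalent.
\end{maintheorem}

The conjugacy class of $V$ in (ii)(a) is determined by $\dim V$, except in dimension four, where the classes form a closed interval. So $\OO H^2$ has nine actions and one interval of actions of cohomogeneity one, and sixteen actions and one interval of actions of cohomogeneity two. On $\HH H^2$ there are seven actions of cohomogeneity one and eleven of cohomogeneity two. Phenomena with no analogue in $\C H^n$ appear already in $\HH H^3$. There the block $\mathsf S(SL(3,\R)/SO(3),4,\frac14)$ has weight two, and two blocks $\mathsf C(\C H^1,\pm\lambda)$, $\mathsf C(\C H^1,\pm\lambda')$ with $|\lambda|=|\lambda'|=1$ give a family of actions parametrized by the angle between $\R\lambda$ and $\R\lambda'$.

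The groups outside (i)(a) and (ii)(a) are not new: they are dual, in the sense of \cite{Ko11}, to actions in \cite{PT99,GK16}; see also \cite{Ko18}. The construction of polar actions of the form $H(\g b,V,Q)$ is due to \cite{DDK17} for $\C H^n$, and Kollross \cite{Ko20} gave such constructions on Damek--Ricci spaces, which include the spaces considered here. The blocks of cohomogeneity one are the protohomogeneous subspaces classified in \cite{DDR21}. We take the operators $P_x$ and the use of \cite{MS43} from that paper. The restriction to one block of type $\mathsf S$ extends a restriction found for $\HH P^n$ in \cite{PT99}. Our contributions are the completeness of the list, the determination of all pairs $(V,Q)$, and the solution of the equivalence problem.

Section~\ref{S:prelim} collects the facts we need on hyperbolic spaces, polar representations and real subspaces of $\HH^m$. Section~\ref{S:proof} contains the proof of the Main Theorem. As in \cite{BD13,DDK17}, it starts from the division of maximal subalgebras into reductive and parabolic ones.

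\section{Preliminaries}\label{S:prelim}

\subsection{Hyperbolic spaces}
A general reference is \cite{BTV95}. We write $M=\F H^n$, normalize the curvature to lie in $[-1,-\frac14]$, and identify $T_oM$ with $\g p$. The metric extends to an inner product on $\g g$ for which the root spaces are orthogonal and the adjoint of $\ad\xi$ is $-\ad\theta\xi$. In particular,
\begin{equation}\label{E:adj}
\langle T,[u,v]\rangle=-\langle[T,u],v\rangle\qquad(T\in\g k,\ u,v\in\g p).
\end{equation}
Let $B\in\g a$ be the unit vector with $\alpha(B)=\frac12$, and let $\g n=\g g_\alpha\oplus\g g_{2\alpha}$. The group $AN$ acts simply transitively on $M$, and $K_0AN$ is the stabilizer of a point $\infty$ of the ideal boundary $\partial M$. The map $\xi\mapsto\tilde\xi=(1-\theta)\xi$ is a $K_0$-equivariant homothety from $\g n$ onto $\g p\ominus\g a$.

For $Z\in\g g_{2\alpha}$ and $U\in\g g_\alpha$ put $\JJ_ZU=[Z,\theta U]$. Then $\langle\JJ_ZU,U'\rangle=\langle[U,U'],Z\rangle$, and $\JJ_Z$ is invertible if $Z\neq0$. Expanding the brackets gives
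\begin{gather}
[\tilde U,\tilde Z]=(1+\theta)\JJ_ZU,\qquad [[B,\tilde Z],\tilde U]=-(1-\theta)\JJ_ZU,\label{E:UZ}\\
\langle T+aB+W+Z,[\tilde U,\tilde U']\rangle=\langle Z,[U,U']\rangle-2\langle[T,U],U'\rangle\label{E:UU}
\end{gather}
for $T\in\g k_0$, $a\in\R$, $U,U',W\in\g g_\alpha$ and $Z\in\g g_{2\alpha}$.

An \emph{$\F$-line} is a $K$-conjugate of $\g a\oplus\tilde{\g g}_{2\alpha}$. Each nonzero vector of $\g p$ lies in exactly one $\F$-line. By \eqref{E:UZ}, if $u,v$ are orthonormal vectors in an $\F$-line $\ell$, then $\ad[u,v]$ preserves $\ell$ and is invertible on $\ell^\perp=\g p\ominus\ell$. A subspace of $\g p$ is \emph{totally real} if any two orthogonal vectors in it lie in orthogonal $\F$-lines. For $\g s\subset\g g_\alpha$, the subspace $\g a\oplus\tilde{\g s}$ is totally real if and only if $\g s$ is abelian. If $\F=\HH$, then the $\JJ_Z$ are the right multiplications by imaginary quaternions, and both ``totally real'' in $\g p=\HH^n$ and ``abelian'' in $\g g_\alpha=\HH^{n-1}$ mean $P=0$. If $\F=\OO$, totally real subspaces of $\g p$ have dimension at most two, and abelian subspaces of $\g g_\alpha$ have dimension at most one.

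By Wolf's classification \cite{Wo63}, the Lie triple systems in $\g p$ are the totally real subspaces, the subspaces of $\F$-lines, the tangent spaces of the standard $\C H^k$ and $\HH H^k$ with $2\leq k\leq n$, and $\g p$. Two of the same kind and dimension are $K$-conjugate. We note three consequences for a Lie triple system $\g s$:
\begin{enumerate}
\item[(W1)] if $\g s$ is not totally real, it contains two orthonormal vectors of one $\F$-line;
\item[(W2)] if a hyperplane of $\g s$ is a Lie triple system, then $\g s$ is totally real or lies in an $\F$-line;
\item[(W3)] if $\g s$ properly contains $\ell^\perp$ for an $\F$-line $\ell$, then $\g s=\g p$.
\end{enumerate}

\subsection{Polar representations}
The cohomogeneity of a proper isometric action equals that of any of its slice representations. We will often combine this with the following observation.

\begin{lemma}\label{L:same}
Connected closed groups of isometries $H\subset H'$ with the same cohomogeneity have the same orbits.
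\end{lemma}

\begin{proof}
For $p$ in a dense set, $H\cdot p$ is open and closed in $H'\cdot p$, so these orbits coincide. By continuity the distance functions to $H\cdot p$ and to $H'\cdot p$ agree for all $p$. Since orbits are closed, the lemma follows.
\end{proof}

Let a compact connected group $Q$ act polarly on a Euclidean space $V$. Put
\[
\g m(V)=\{\xi\in\g{so}(V):\langle\xi\g s,\g s\rangle=0\text{ for every section }\g s\}.
\]
A linear vector field lies in $\g m(V)$ if and only if it is tangent to all principal orbits, that is, if and only if it annihilates all invariant polynomials. Hence $\g m(V)$ is the Lie algebra of the group of all orthogonal maps that preserve each orbit. Parts (a) and (b) of the next result are in \cite{Da85}, and part (c) is in \cite{EH99a,EH99b}.

\begin{proposition}\label{P:dadok}
\begin{enumerate}[{\rm(a)}]
\item If $V=V_1\oplus V_2$ is an invariant orthogonal decomposition, then $Q$ acts polarly on $V_1$ and $V_2$. The orbits in $V$ are the products of orbits, and the sections are the sums of sections. In particular, any $v_1\in V_1$ and $v_2\in V_2$ lie in a common section.
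\item $Q$ has the same orbits as the isotropy representation of a symmetric space.
\item Suppose $V$ is irreducible of cohomogeneity at least two, and let $\bar{\g q}$ be the image of $\g q$ in $\g m=\g m(V)$. Then $\g m$ is the isotropy algebra of an irreducible symmetric space. Either $\bar{\g q}=\g m$, or $\bar{\g q}=[\g m,\g m]$ has codimension one, or $\bar{\g q}\subset\g m$ is one of
\[
\g{so}(2)\oplus\g g_2\subset\g{so}(2)\oplus\g{so}(7),\qquad
\g{so}(k)\oplus\g{spin}(7)\subset\g{so}(k)\oplus\g{so}(8)\quad(k=2,3).
\]
\end{enumerate}
\end{proposition}

\subsection{Real subspaces of $\HH^m$}
Let $e_1,e_2,e_3$ be the imaginary units of $\HH$. Given a Euclidean space $V$ and a linear map $P\colon\ImH\to\g{so}(V)$, consider the symmetric operator
\[
\Gamma=\id+\sum_{a=1}^3J_{e_a}\otimes P_{e_a}\qquad\text{on }\HH\otimes_\R V.
\]
It commutes with left multiplication by $\HH$ on the first factor.

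\begin{lemma}\label{L:gram}
\begin{enumerate}[{\rm(a)}]
\item The map $P$ is induced by an isometric embedding $V\subset\HH^m$ if and only if $\Gamma\geq0$ and $\rk\Gamma\leq4m$. In this case $\dim_\HH\HH V=\frac14\rk\Gamma$.
\item Let $V,V'\subset\HH^m$ be real subspaces, $g\colon V\to V'$ a linear isometry, and $q\in Sp(1)$. There is $A\in Sp(m)$ with $gv=Avq^{-1}$ for all $v\in V$ if and only if $gP_xg^{-1}=P'_{qxq^{-1}}$ for all $x\in\ImH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $J_pJ_q=J_{pq}$, we may view $\HH^m$ as a left $\HH$-module. For $V\subset\HH^m$ define the $\HH$-linear map $\Phi\colon\HH\otimes V\to\HH^m$ by $\Phi(q\otimes v)=J_qv$. From $\bar pq=\langle p,q\rangle+\sum_a\langle p,J_{e_a}q\rangle e_a$ we get
\[
\langle J_pu,J_qv\rangle=\langle u,J_{\bar pq}v\rangle=\langle p\otimes u,\Gamma(q\otimes v)\rangle .
\]
Thus $\Gamma=\Phi^*\Phi$, and $\HH V$ is isomorphic to $(\HH\otimes V)/\ker\Gamma$ with the inner product $\langle\cdot,\Gamma\cdot\rangle$. Conversely, if $\Gamma\geq0$, this quotient is a Euclidean $\HH$-module, and $v\mapsto1\otimes v$ is an isometric embedding that induces $P$. This proves (a).

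The condition in (b) is clearly necessary. For the converse we replace $V'$ by $V'q$ and assume $q=1$. Then $\id\otimes g$ intertwines $\Gamma$ and $\Gamma'$. It therefore induces an $\HH$-linear isometry $\HH V\to\HH V'$, which extends to $\HH^m$.
\end{proof}

We call two blocks isomorphic if a linear isometry intertwines their maps $P$ and carries orbits onto orbits.

\begin{lemma}\label{L:blocks}
For each of the four types of blocks, the stated inequalities are equivalent to $\Gamma\geq0$, and the weight is $\frac14\rk\Gamma$. Two blocks are isomorphic if and only if they have the same label.
\end{lemma}

\begin{proof}
In type $\mathsf R$ we have $\Gamma=\id$. In type $\mathsf C$ we have $\Gamma=\id+J_\lambda\otimes I$, with eigenvalues $1\pm|\lambda|$ of equal multiplicity.

In type $\mathsf H$, the singular value decomposition with factors in $SO(3)$ shows that $\Gamma$ is conjugate to $\id+\sum\lambda_aE_a$, where $E_a=J_{e_a}\otimes J_{e_a}$. The $E_a$ are commuting traceless involutions with $E_1E_2=E_3$. So the eigenvalues of $\Gamma$ are the four numbers in the definition, each with multiplicity $4k$.

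In type $\mathsf S$, let $S^d$ be the irreducible complex representation of $\g{sp}(1)$ of dimension $d+1$. The Casimir element $\sum e_a^2$ acts on it by $-d(d+2)$. The complexification of $\HH\otimes V$ is a multiple of $S^1\otimes S^d=S^{d+1}\oplus S^{d-1}$. Comparing Casimir eigenvalues, we find that $\sum J_{e_a}\otimes\rho(e_a)$ equals $-d$ on $S^{d+1}$ and $d+2$ on $S^{d-1}$. Hence $\Gamma$ has the eigenvalues $1-dt$ and $1+(d+2)t$, with multiplicities in the ratio $(d+2):d$. This proves the first assertion.

The orbits determine $\g m(V)$, and hence $X$, in cohomogeneity at least two. In cohomogeneity one they are spheres. The type is determined by the orbits and the rank of $P$. The rest of the label is recovered from
\begin{align*}
\mathsf C:\quad&P_x^2=-\langle x,\lambda\rangle^2\id,\\
\mathsf H:\quad&P_x^2=-|\Lambda x|^2\id,\qquad\tr(P_{e_1}P_{e_2}P_{e_3})=-4k\det\Lambda,\\
\mathsf S:\quad&[P_x,P_y]=tP_{[x,y]}.
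\end{align*}
Conversely, in type $\mathsf C$ an antiholomorphic isometry of $X$ fixing the base point exchanges $\lambda$ and $-\lambda$. In type $\mathsf H$ the label determines $\Lambda$ up to left multiplication by $SO(3)$, and this is realized by the maps $J_q$, $q\in Sp(1)$. In type $\mathsf S$ the map $\rho$ is determined by its image up to conjugation in $L$. Two ideals with the same $d$ occur only in factors $\g{so}(4)$, or for $SO^0(3,3)$, $SO^0(4,4)$ and $SU(2,2)$, and they are then exchanged by an isometry of $X$.
\end{proof}

By Cartan's classification, the list in type $\mathsf S$ contains all pairs consisting of an irreducible symmetric space of noncompact type and rank at least two and an ideal $\g{sp}(1)$ of its isotropy algebra. Its only other member is $\R H^3$.

\section{Proof of the Main Theorem}\label{S:proof}

Sections of polar actions are totally geodesic. We use the following criterion, which is \cite[Corollary~3.2]{BD13}; see also \cite{DK11,DDK17}. By the slice representation we mean the action of the identity component of $H_o$ on the normal space $\nu_o(H\cdot o)$.

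\begin{proposition}\label{P:crit}
Let $H\subset G$ be connected and closed, and let $\g s\subset\g p$ be a Lie triple system. Then $H$ acts polarly with section $\exp_o(\g s)$ if and only if $\g s$ is a section of the slice representation at $o$ and $\langle\g h,[\g s,\g s]\rangle=0$.
\end{proposition}

The sections of the slice representation are conjugate under $H_o$. So, for a polar action, every one of them is a Lie triple system with $\langle\g h,[\g s,\g s]\rangle=0$.

The next lemma is well known.

\begin{lemma}\label{L:dich}
A connected subgroup $H\subset G$ has a totally geodesic orbit or fixes a point of $\partial M$.
\end{lemma}

\begin{proof}
Let $F$ be an $H$-invariant complete totally geodesic submanifold of least dimension. If $F$ is a point or a geodesic, the claim is clear. Otherwise $F$ is a symmetric space of rank one. If $H$ is not transitive on $F$, the image of $\g h$ lies in a maximal proper subalgebra of the isometry algebra of $F$. Such a subalgebra is parabolic or invariant under a Cartan involution; see \cite{Mo61} and \cite[Theorem~3.2]{BT13}. In the first case $H$ fixes a point of $\partial F$. In the second case $H$ preserves a proper totally geodesic submanifold of $F$, which contradicts the choice of $F$.
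\end{proof}

Until Subsection~\ref{SS:converse}, $H$ denotes a connected closed subgroup of $G$ whose action is polar and is neither trivial nor transitive.

\subsection{Actions with a totally geodesic orbit}
Suppose that $F=H\cdot o$ is totally geodesic. Put $\g f=T_oF$ and $\nu=\g p\ominus\g f$. Let $\hat Q$ be the identity component of the compact group of elements of $K$ that preserve every orbit of the slice representation on $\nu$. Its Lie algebra is
\[
\hat{\g q}=\{T\in\g k:[T,\g f]\subset\g f,\ \ad T|_\nu\in\g m(\nu)\}.
\]

\begin{proposition}\label{P:tg}
We have $[\g f,\g f]\subset\hat{\g q}$, and $H$ has the same orbits as the connected closed group with Lie algebra $\hat{\g q}\oplus\g f$. In particular, the orbits of $H$ are determined by $\g f$ and the orbits of the slice representation. The sections are totally real.
\end{proposition}

\begin{proof}
Since $H$ preserves $F$, an element of $\g h$ has the form $T+f$ with $f\in\g f$ and $T\in\g k$ normalizing $\g f$, and every $f\in\g f$ occurs. By Proposition~\ref{P:crit} and \eqref{E:adj} we have $T\in\hat{\g q}$. The $\g k$-component of $[T+f,T'+f']$ is $[T,T']+[f,f']$, so $[f,f']\in\hat{\g q}$. Therefore $\hat{\g q}\oplus\g f$ is a subalgebra containing $\g h$. The corresponding group $\Exp(\g f)\hat Q$ is closed and has the same slice orbits as $H$. By Lemma~\ref{L:same} it has the same orbits as $H$.

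Assume that a section $\g s\subset\nu$ is not totally real. By (W1) it contains orthonormal vectors $u,v$ of an $\F$-line $\ell$. Put $E=\ad[u,v]$. Since $[\g f,\g f]\subset\hat{\g q}$ is orthogonal to $[\g s,\g s]$, equation \eqref{E:adj} gives
\begin{equation}\label{E:Ef}
\langle E\g f,\g f\rangle=0.
\end{equation}

Suppose first that the slice representation is trivial. Then $\g s=\nu$. Thus $E$ preserves $\nu$ and $\g f$, and \eqref{E:Ef} implies $E\g f=0$. Hence $\g f\subset\ell$, and $\g s$ contains $\ell^\perp$ and $u$. By (W3) we get $\g s=\g p$, and the action is trivial, a contradiction.

Now suppose that the slice representation is nontrivial. By Proposition~\ref{P:dadok}(b) its Weyl group contains a reflection. This reflection is induced by an element of $K$, so its fixed hyperplane in $\g s$ is a Lie triple system. By (W2) we have $\g s\subset\ell$, and therefore every section of the slice representation lies in some $\F$-line. Consider the root space decomposition $\nu=\g s\oplus\bigoplus_\beta\nu_\beta$ of the symmetric space given by Proposition~\ref{P:dadok}(b). Each $w\in\nu_\beta$ commutes with $\ker\beta$, so it lies in a section containing $\ker\beta$. As $\dim\g s\geq2$, we have $0\neq\ker\beta\subset\ell$, and thus $w\in\ell$. It follows that $\nu\subset\ell$ and $\ell^\perp\subset\g f$. This contradicts \eqref{E:Ef}, because $E$ is invertible on $\ell^\perp$.
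\end{proof}

\subsection{Actions with a fixed point at infinity}
A \emph{polar pair} $(V,Q)$ in $\g g_\alpha$ consists of a real subspace $V$ and a compact connected subgroup $Q\subset K_0$ that preserves $V$ and acts polarly on it with abelian sections. By Lemma~\ref{L:same}, the orbits of $H(\g b,V,Q)$ depend only on $\g b$, $V$ and the orbits of $Q$ in $V$: we may enlarge $Q$ to the largest connected subgroup of $K_0$ with these orbits.

\begin{proposition}\label{P:par}
If $H$ has no totally geodesic orbit, then its action is orbit equivalent to that of $H(\g b,V,Q)$ for some $\g b\in\{0,\g a\}$ and some polar pair $(V,Q)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:dich} we may assume $\g h\subset\g k_0\oplus\g a\oplus\g n$. We distinguish two cases.

\smallskip
\emph{Case 1: $\g h$ contains an element $B+T+Y$ with $T\in\g k_0$ and $Y\in\g n$.}

The eigenvalues of $\ad(B+T)$ on $\g g_0$, $\g g_\alpha$ and $\g g_{2\alpha}$ have real parts $0$, $\frac12$ and $1$. In particular, $\ad(B+T)$ is invertible on $\g g_\alpha$ and on $\g g_{2\alpha}$. Conjugating by an element of $\Exp(\g g_\alpha)$ and then by one of $\Exp(\g g_{2\alpha})$, we achieve $Y=0$. Since $\g h$ is invariant under $\ad(B+T)$, it splits as
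\[
\g h=(\g h\cap\g k_0)\oplus\R(B+T)\oplus\g w\oplus\g z,\qquad\g w\subset\g g_\alpha,\quad\g z\subset\g g_{2\alpha},
\]
and $T$ normalizes $\g w$ and $\g z$. If $\g w=0$, then $H\cdot o=\exp_o(\g a\oplus\tilde{\g z})$ is totally geodesic. Hence $\g w\neq0$.

Put $V=\g g_\alpha\ominus\g w$. The normal space at $o$ is the sum of the invariant subspaces $\tilde V$ and $(1-\theta)(\g g_{2\alpha}\ominus\g z)$. Let $Z\in\g g_{2\alpha}\ominus\g z$. For each $U\in V$, the vectors $\tilde U$ and $\tilde Z$ lie in a common section by Proposition~\ref{P:dadok}(a). So $\JJ_ZU\perp\g w$ by \eqref{E:UZ} and Proposition~\ref{P:crit}. Thus $\JJ_Z$ preserves $V$, and therefore also $\g w$. On the other hand, $\langle\JJ_Z\g w,\g w\rangle=\langle[\g w,\g w],Z\rangle=0$ because $[\g w,\g w]\subset\g z$. Hence $\JJ_Z\g w=0$ and $Z=0$. We conclude that $\g z=\g g_{2\alpha}$.

The slice representation is now a polar representation on $V$. By \eqref{E:UU} and Proposition~\ref{P:crit}, its sections are abelian and $\ad T|_V\in\g m(V)$. Let $Q$ be the largest connected subgroup of $K_0$ that preserves every slice orbit in $V$. Then $(V,Q)$ is a polar pair and $H\subset H(\g a,V,Q)$. These two groups have the same orbits by Lemma~\ref{L:same}.

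\smallskip
\emph{Case 2: $\g h\subset\g k_0\oplus\g n$.}

This condition is preserved under conjugation by $AN$, so we may first assume that $H\cdot o$ is a principal orbit. Its normal space $\g s$ is a Lie triple system containing $B$. It is therefore invariant under $(\ad B)^2$, and
\[
\g s=\g a\oplus\tilde{\g s}_1\oplus\tilde{\g s}_2,\qquad\g s_1\subset\g g_\alpha,\quad\g s_2\subset\g g_{2\alpha}.
\]
The projection of $\g h$ to $\g n$ is $\g n\ominus(\g s_1\oplus\g s_2)$. Since the action is nontrivial, (W3) shows that there is a nonzero $U\in\g g_\alpha\ominus\g s_1$. Let $Z\in\g s_2$. By \eqref{E:UZ}, $\JJ_Z$ preserves $\g s_1$ and hence $\g g_\alpha\ominus\g s_1$. So $\g h$ contains elements $T+U$ and $T'+\JJ_ZU$ with $T,T'\in\g k_0$. Their bracket lies in $\g h$ and is thus orthogonal to $Z$. This gives
\[
0=\langle[U,\JJ_ZU],Z\rangle=|\JJ_ZU|^2,
\]
and so $\g s_2=0$.

Thus the Killing fields from $\g g_{2\alpha}$ are tangent to $H\cdot o$ at $o$. Since $AN$ normalizes $\g g_{2\alpha}$, the same holds at every point of every principal orbit. These fields then annihilate all smooth $H$-invariant functions, so $\Exp(\g g_{2\alpha})$ preserves every $H$-orbit. Replacing $H$ by the closure of $H\Exp(\g g_{2\alpha})$, we may assume $\g g_{2\alpha}\subset\g h$.

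We now choose a better base point. Let $\g c$ be the projection of $\g h$ to $\g k_0$. It normalizes $W_0=\g h\cap\g g_\alpha$. Decompose $\g g_\alpha=W_0\oplus W_1\oplus W_2$ orthogonally, where $W_1$ consists of the vectors in $\g g_\alpha\ominus W_0$ annihilated by $\g c$. Then
\[
\g h=\{T+\phi_1(T)+\phi_2(T):T\in\g c\}\oplus W_0\oplus\g g_{2\alpha}
\]
with linear maps $\phi_i\colon\g c\to W_i$, and $\phi_2$ is a cocycle. The Casimir operator of the compact Lie algebra $\g c$ is invertible on $W_2$, so $H^1(\g c,W_2)=0$. Hence $\phi_2(T)=[T,U]$ for some $U\in W_2$, and conjugation by $\Exp(U)$ makes $\phi_2=0$.

The projection $\g w=W_0\oplus\phi_1(\g c)$ of $\g h$ to $\g g_\alpha$ is now $\g c$-invariant. Put $V=\g g_\alpha\ominus\g w$. The normal space at $o$ is $\g a\oplus\tilde V$, and the slice representation is trivial on $\g a$ and polar on $V$. By \eqref{E:UU} and Proposition~\ref{P:crit}, its sections in $V$ are abelian and $\ad\g c|_V\subset\g m(V)$. With $Q$ defined as in Case~1, we obtain $H\subset H(0,V,Q)$, and Lemma~\ref{L:same} finishes the proof.
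\end{proof}

\subsection{Polar pairs in $\HH^m$}
The following result will be applied both to $\g g_\alpha=\HH^{n-1}$ and to $\g p=\HH^n$. Let $\pi\colon Sp(1)Sp(m)\to SO(\ImH)$ be the natural homomorphism.

\begin{proposition}\label{P:pairs}
\begin{enumerate}[{\rm(a)}]
\item Let a compact connected group $Q\subset Sp(1)Sp(m)$ preserve $V\subset\HH^m$ and act polarly on it with totally real sections. Then $V$ is the sum of an admissible list of blocks $V_i$ with mutually orthogonal quaternionic spans, and $Q$ has the same orbits as $\prod L_i$. If a block of type $\mathsf S$ occurs, then $\pi(Q)=SO(3)$.
\item If $(V,Q)$ is the pair of an admissible list, then $Q$ has the same orbits as $\prod L_i$, and it acts polarly with totally real sections.
\item For two admissible lists, some element of $Sp(1)Sp(m)$ maps $V$ onto $V'$ and orbits onto orbits if and only if the labels agree up to order and a simultaneous rotation.
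\end{enumerate}
\end{proposition}

\begin{proof}
(a) Decompose $V$ orthogonally into irreducible $Q$-modules $V_i$. By Proposition~\ref{P:dadok}(a), the orbits are products, and vectors from different summands lie in a common section. Since sections are totally real, the spaces $\HH V_i$ are mutually orthogonal. For the same reason the map $P$ of $V_i$ takes values in $\g m(V_i)$. It is $Q$-equivariant, where $Q$ acts on $\ImH$ through $\pi$. Let $Q'$ be the identity component of $Q\cap\ker\pi$; it commutes with all $P_x$. We show that each $V_i$ is a block. The required inequalities will hold by Lemmas~\ref{L:gram} and~\ref{L:blocks}.

If $P=0$, then $V_i$ is of type $\mathsf R$. If $P$ has rank one, its image is an invariant line in $\g m(V_i)$. This line is centralized by $Q$, so by irreducibility it is spanned by a complex structure $I$. In cohomogeneity one the orbits are those of the unitary group of $I$. In higher cohomogeneity, $I$ is central in $\g m(V_i)$ by Proposition~\ref{P:dadok}(c), and the symmetric space is Hermitian. In both cases $V_i$ is of type $\mathsf C$. From now on let $\g u=P(\ImH)$ have dimension two or three.

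Suppose that $V_i$ has cohomogeneity at least two. In the exceptional cases of Proposition~\ref{P:dadok}(c), the quotient $\g m/\bar{\g q}$ is irreducible of dimension seven, so $\g u\subset\bar{\g q}$. It follows in all cases that the $Q$-submodule $\g u$ is an ideal of $\g m$. The centre of $\g m$ has dimension at most one, so $\g u\cong\g{sp}(1)$ and $\g u\subset\bar{\g q}$. Thus $Q$ acts on $\g u$ as the full rotation group. By equivariance, $\pi(Q)=SO(3)$ and $P$ is a similarity, that is, a real multiple of a Lie algebra isomorphism onto $\g u$. Hence $V_i$ is of type $\mathsf S$. The image of $\g q'$ lies in the ideal complementary to $\g u$. This ideal has codimension three, so Proposition~\ref{P:dadok}(c) shows that $Q'$ does not have the same orbits as $Q$ on $V_i$.

Suppose that $Q$ is transitive on the unit sphere of $V_i$, and note that $\dim V_i\geq3$. Write $Q=Q'Q''$, where $Q''$ is a connected closed normal subgroup locally isomorphic to $\pi(Q)$. By \cite[Theorem~I]{MS43}, one of $Q'$ and $Q''$ is transitive on the sphere. If $Q'$ is, its commutant is a division algebra containing $\g u$, hence is $\HH$, and $V_i$ is of type $\mathsf H$. Otherwise $Q''$ acts as $SO(3)$ on $\R^3$ or as $Sp(1)$ on $\R^4$, and $\pi(Q'')=SO(3)$. By equivariance, $P$ is then a similarity onto the image of $\g q''$. So $V_i$ is of type $\mathsf H$ if $\dim V_i=4$. If $\dim V_i=3$, it is of type $\mathsf S$ and $Q'$ acts trivially on it.

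It remains to prove admissibility. Let $V_1$ be of type $\mathsf S$. Then $\pi(Q)=SO(3)$, so on every block the quadratic form $x\mapsto\tr P_x^2$ is rotation invariant. This excludes type $\mathsf C$ and forces $\Lambda^\top\Lambda$ to be scalar in type $\mathsf H$. Let $v_1\in V_1$ lie on a principal orbit. If the isotropy algebra $\g q_{v_1}$ were mapped onto $\g{so}(3)$ by $\pi$, then $\g q=\g q'+\g q_{v_1}$, and the same would hold on all principal orbits in $V_1$. By Lemma~\ref{L:same}, $Q'$ and $Q$ would have the same orbits on $V_1$, which we have excluded. Hence $\dim\pi(\g q_{v_1})\leq1$. If a second block $V_2$ were of type $\mathsf S$, we would also have $\dim\pi(\g q_{v_2})\leq1$ for some $v_2\in V_2$. But the orbit of $v_1+v_2$ is a product, so $\g q=\g q_{v_1}+\g q_{v_2}$. This contradicts $\dim\pi(\g q)=3$.

(b) An element of $L_i$ that commutes with the $P_x$, extended by the identity on the other blocks, is induced by an element of $Sp(m)$ by Lemma~\ref{L:gram}(b). This covers all of $L_i$ in types $\mathsf R$, $\mathsf C$ and $\mathsf H$, and the normal factor complementary to $\rho(Sp(1))$ in type $\mathsf S$. If there is a block of type $\mathsf S$, we may assume by Lemma~\ref{L:blocks} that every $\Lambda$ is a real multiple of the identity. For $q\in Sp(1)$, let $g$ act as $\rho(q)$ on the block of type $\mathsf S$, as $J_q$ on the blocks of type $\mathsf H$, and trivially on the others. Then $g$ preserves each orbit of $\prod L_i$ and satisfies $gP_xg^{-1}=P_{qxq^{-1}}$. So it is induced by an element of $Sp(1)Sp(m)$. The elements obtained in these two ways generate a group that is transitive on each orbit of $\prod L_i$. As these orbits are connected, $Q$ is transitive on them too.

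The sections are sums of sections of the blocks. They are totally real, because $P_x\in\g l_i$ in types $\mathsf R$, $\mathsf C$ and $\mathsf S$, and the sections in type $\mathsf H$ are lines.

(c) The nontrivial blocks are pairwise inequivalent irreducible modules of $\prod L_i$, so they are determined by the orbits. The fixed subspace is a sum of blocks $\mathsf R(\R H^1)$. The claim now follows from Lemmas~\ref{L:gram}(b) and~\ref{L:blocks}.
\end{proof}

\subsection{Completeness of the list}

\subsubsection*{The quaternionic hyperbolic spaces}
If $H$ has no totally geodesic orbit, Propositions~\ref{P:par} and~\ref{P:pairs} lead to item (i)(a). So let $F=H\cdot o$ be totally geodesic, and use the notation of Proposition~\ref{P:tg}.

Suppose that $F=\HH H^k$ with $k\geq1$. We may assume $\g f=\g a\oplus\tilde{\g w}\oplus\tilde{\g g}_{2\alpha}$, where $\g w=\g g_\alpha\ominus V$ is quaternionic. Then $\g f\oplus[\g f,\g f]$ contains $\g a\oplus\g w\oplus\g g_{2\alpha}$. The group $\hat Q$ contains $Sp(k)$, which acts trivially on $\nu=\tilde V$ and transitively on the unit sphere of $\g f$. Hence the identity component $Q$ of $\hat Q\cap K_0$ has the same orbits on $\nu$ as $\hat Q$. Thus $(V,Q)$ is a polar pair, and by Lemma~\ref{L:same} the groups $H(\g a,V,Q)$ and $H$ have the same orbits. We are again in (i)(a).

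In the remaining cases we may assume that $\g f\subset\g p=\HH^n$ is $0$, $\ImH\subset\HH^1$, $\C^k$ or $\R^k$. We apply Proposition~\ref{P:pairs}(a) to $(\nu,\hat Q)$. The invariant subspaces $\nu'=\HH\g f\ominus\g f$ and $\nu''=\g p\ominus\HH\g f$ are sums of blocks. The blocks in $\nu''$ are quaternionic subspaces, since $\nu''$ is quaternionic and their spans are mutually orthogonal. So $P=J$ on them, and their labels are $\mathsf H(n_i,\id,1)$ or $\mathsf S(X,1,1)$. At most one is of type $\mathsf S$. After conjugating by the symplectic group of $\nu''$, the slice orbits in $\nu''$ are therefore those of a group $Q_m\cdot Sp(1)$, where $m=\dim_\HH\nu''$. By Proposition~\ref{P:tg} it suffices to compare slice orbits with those of the groups in the Main Theorem.

If $\g f=0$, we obtain (i)(b).

If $\g f=\ImH$, then $\nu'=\R$. The isotropy group $Spin(3)$ of $Spin(1,3)$ acts trivially on $\nu'$ and by right multiplication on $\nu''$. We obtain (i)(c).

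If $\g f=\C^k$, then $\nu'=\C^ke_2$, and the map $P$ of $\nu'$ has rank one. Hence $\pi(\hat Q)\neq SO(3)$, and there is no block of type $\mathsf S$. The orbits in $\nu'$ are spheres. For $k\geq2$ this holds because $\g{su}(k)\subset[\g f,\g f]\subset\hat{\g q}$. For $k=1$ it holds because $\nu'$ is a plane that is not totally real. We obtain (i)(d).

If $\g f=\R^k$, then $\nu'=\ImH\otimes\R^k$ and $P_x=\frac12\ad x\otimes\id$. On every block in $\nu'$, the map $P$ is injective and each $P_x$ is singular. This is possible only in type $\mathsf S$. So $\nu'$ is a single block, and $\nu''$ has no block of type $\mathsf S$. As $\hat Q$ preserves $\R^k$, it acts on $\nu'$ through a subgroup of $SO(3)\times SO(k)$. On the other hand, $\g m(\nu')$ contains $P(\ImH)=\g{so}(3)$ and $[\g f,\g f]=\g{so}(k)$. Hence the orbits in $\nu'$ are those of $SO(3)\times SO(k)$, and we obtain (i)(e).

\subsubsection*{The Cayley hyperbolic plane}
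Here $(V,Q)$ is a polar pair if and only if $\dim V\leq1$ or $Q$ is transitive on the unit sphere of $V$. By \cite{BB01,BT07}, such a group $Q\subset Spin(7)$ exists if and only if $\dim V\neq5$. These papers also contain the description of the conjugacy classes of subspaces given in the Introduction. So Proposition~\ref{P:par} leads to (ii)(a).

Let $F=H\cdot o$ be totally geodesic. If $F$ is a point, then $H$ is conjugate to one of the groups in (ii)(b); see \cite{DK11} and \cite[Theorem~1.1]{Ko18}. If $F$ is $\OO H^1$ or $\HH H^2$, then $[\g f,\g f]$ contains $\g{spin}(8)$ or $\g{sp}(2)$, acting transitively on the unit sphere of $\nu=\R^8$. By Proposition~\ref{P:tg} the orbits are $F$ and the tubes around it. This gives (ii)(a) with $\g b=\g a$ and $V=\g g_\alpha$, or the group $Sp(1)\cdot Sp(1,2)$.

Otherwise $F$ is $\R H^2$, $\C H^2$, or a subspace of $\OO H^1$ of dimension $k\in\{1,\dots,7\}$. The identity component $H'$ of its stabilizer is $G_2\cdot SO^0(1,2)$, $SU(3)\cdot SU(1,2)$ or $Spin(1,k)\cdot Spin(8-k)$ \cite{Ko18}, and it has cohomogeneity at least two \cite{BB01}. The sections of $H$ are totally real, so $H$ has cohomogeneity at most two. By Lemma~\ref{L:same}, $H$ and $H'$ have the same orbits, and their cohomogeneity is two. In the last case the slice representation of $H'$ is that of $Spin(k)\cdot Spin(8-k)$ on $\R^{8-k}\oplus\R^8$, where $\R^8$ is a half-spin module. Cohomogeneity two requires $Spin(k)\cdot Spin(7-k)$ to be transitive on $S^7$. For $k=3,4$ this group acts reducibly on $\R^8$, so these values do not occur. We obtain (ii)(c).

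\subsection{The listed actions are polar}\label{SS:converse}
Let $(V,Q)$ be a polar pair with section $\g s\subset V$. Then $(\g a\ominus\g b)\oplus\tilde{\g s}$ is a section of the slice representation of $H(\g b,V,Q)$ at $o$. It is totally real, and hence a Lie triple system. By \eqref{E:UU}, $[\tilde{\g s},\tilde{\g s}]$ is orthogonal to the Lie algebra of $H(\g b,V,Q)$. So is $[B,\tilde U]=\frac12(1+\theta)U$ for $U\in V$. By Proposition~\ref{P:crit} the action is polar. Together with Proposition~\ref{P:pairs}(b), this settles (i)(a) and (ii)(a), including the formula for the cohomogeneity.

In (i)(b)--(e) we have $\g h=\g h_o\oplus\g f$, and the slice representation has the orbits of an admissible list. The blocks in $\nu''$ were described above. The block $\nu'$ is $\mathsf R(\R H^1)$ in (c), $\mathsf C(\C H^k,\pm e_1)$ in (d), and of type $\mathsf S$ with $d=2$, $t=\frac12$ in (e). So a section $\g s$ is totally real. The space $[\g s,\g s]\subset\g k$ is orthogonal to $\g f$, and it is orthogonal to $\g h_o$ by \eqref{E:adj}. Hence Proposition~\ref{P:crit} applies.

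The groups in (ii)(b) and (ii)(c) act polarly by \cite{Ko11} and \cite[Theorem~1.1]{Ko18}. Their sections are totally real by Proposition~\ref{P:tg}.

\subsection{Orbit equivalence}
Any two orbits of a group of isometries are at finite Hausdorff distance. They therefore have the same limit set $\Omega\subset\partial M$, and orbit equivalences map limit sets onto limit sets. Identify $\partial M$ with $N\cup\{\infty\}$ and put $\g w=\g g_\alpha\ominus V$. For $H(0,V,Q)$ the orbits are unbounded and lie in horospheres, so $\Omega=\{\infty\}$. For $H(\g a,V,Q)$ we have $\Omega=\Exp(\g w\oplus\g g_{2\alpha})\cup\{\infty\}$, which contains the boundary of an $\F H^1$. For the other groups in the list, $\Omega=\partial F$, where the totally geodesic orbit $F$ contains no $\F H^1$. Hence the items (a) are inequivalent to the other items, and $\g b$ is an invariant.

Outside the items (a), the orbit $F$ is determined by the orbits: it is the unique fixed point, or the union of the geodesics with both ends in $\Omega$. So an orbit equivalence may be assumed to lie in $K$, and it then matches the spaces $\g f$ and the slice orbits. For $\HH H^n$, the congruence class of $F$ determines the item and $k$, and the blocks of $\nu''$ determine $X$ and the $n_i$. The congruence class of $F$ also separates the groups in (ii)(c) from each other and from those in (ii)(b). The groups in (ii)(b) have the orbits of the isotropy representations of four different symmetric spaces, namely $\R H^{16}$, $\R H^8\times\R H^8$, $SO^0(2,8)/SO(2)SO(8)$ and $SU(2,4)/S(U(2)U(4))$. For the items (a) we use the following result.

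\begin{proposition}\label{P:equiv}
The actions of $H_1=H(\g b,V_1,Q_1)$ and $H_2=H(\g b,V_2,Q_2)$ are orbit equivalent if and only if some $k\in K_0$ maps $V_1$ onto $V_2$ and the $Q_1$-orbits in $V_1$ onto the $Q_2$-orbits in $V_2$.
\end{proposition}

\begin{proof}
The condition is sufficient, by the remark before Proposition~\ref{P:par}. Conversely, let $g\in G$ map the orbits of $H_1$ onto those of $H_2$. If $\g b=0$, then $g(\infty)=\infty$. Suppose that $\g b=\g a$ and $g(\infty)\neq\infty$. The groups $H_2$ and $gH_1g^{-1}$ are transitive on $\Omega_2\setminus\{\infty\}$ and on $\Omega_2\setminus\{g(\infty)\}$, respectively. The group they generate is therefore transitive on $\Omega_2$, and it preserves each $H_2$-orbit. Composing $g$ with one of its elements, we may assume $g(\infty)=\infty$ in this case too. Thus $g\in K_0AN$.

The space of $\Exp(\g g_{2\alpha})$-orbits in $M$ is $\g g_\alpha\times\R_+$, and $g$ acts on it by
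\[
(U,s)\mapsto(U_0+c\Ad(k)U,\,cs)
\]
for some $U_0\in\g g_\alpha$, $c>0$ and $k\in K_0$. The $H_i$-orbits meet each level $\g g_\alpha\times\{s\}$ in the sets $\g w_i+Q_i\cdot v$, $v\in V_i$. So the similarity $U\mapsto U_0+c\Ad(k)U$ maps the first family of sets onto the second. In particular,
\[
U_0+\Ad(k)\g w_1=\g w_2+Q_2\cdot v_0
\]
for some $v_0\in V_2$. The left side is an affine subspace and $Q_2\cdot v_0$ is compact. Hence $Q_2$ fixes $v_0$, and $\Ad(k)\g w_1=\g w_2$. The translation by $U_0\in\g w_2+v_0$ and the dilation by $c$ permute the sets of the second family. Therefore $k$ has the required property.
\end{proof}

Proposition~\ref{P:equiv} gives the stated criterion in (ii)(a), and together with Proposition~\ref{P:pairs}(c) it gives the criterion in (i)(a). This completes the proof of the Main Theorem.

\end{document}
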